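\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Aal}{\mathscr A_{al}}
\newcommand{\Dal}{\mathfrak D_{al}}
\newcommand{\dd}{\mathrm d}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sg}{\mathsf g}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}

\begin{document}
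\title{Fractional quantization of the higher Berry curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which rational cohomology classes are higher Berry classes of families of gapped spin systems, in every dimension $d\ge2$. For a simply connected parameter space the only condition is that the periods over spheres be integers. For an arbitrary parameter space, the higher Berry class modulo integers is pulled back from the $d$-th Postnikov section. Under a finiteness assumption on $\pi_1,\dots,\pi_d$, every rational class with this property is realized by ground states of commuting projector Hamiltonians.
\end{abstract}
\tableofcontents

\section{Introduction}

The Berry curvature of a family of nondegenerate ground states is a closed 2-form with periods in $2\pi i\Z$. For gapped lattice systems in $d$ spatial dimensions its place is taken by a closed $(d+2)$-form $\omega^{(d+2)}$ on the parameter space $M$, the higher Berry curvature \cite{Kitaev,KapSpo,KS}. This is expected to be the form that defines the Wess--Zumino--Witten term for slowly varying parameters. Field theory suggests two quantization conditions for such a term. Asking that it make sense on every oriented spacetime constrains the periods over all closed oriented manifolds. Witten's original argument \cite{Witten} uses a spherical spacetime and constrains only the periods over spheres. The two conditions already differ for $M=SU(3)$ and $d=3$.

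On the lattice, the stronger kind of quantization is associated with invertible phases. Artymowicz, Kapustin and Sopenko proved integrality for invertible families in $d=1$ \cite{AKS}, and Kubota has since organized invertible families in all dimensions into an $\Omega$-spectrum \cite{Kubota}. But the definition of the higher Berry class needs only a gap, and in a topologically ordered phase the class can be fractional, as the Hall conductance can. Families of 2d topological orders have been studied in \cite{AWH,HW,OAT}, and Ando and Thorngren \cite{AT} exhibit fractional higher Berry phases in families of topological field theories. It is therefore natural to ask exactly which classes occur for gapped lattice systems.

We answer this question for rational classes. Let $M\to P_dM$ be the $d$-th Postnikov section, which keeps $\pi_1,\dots,\pi_d$ and kills the higher homotopy groups, and put
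\begin{equation}
K_d(M):=\ker\big(H_{d+2}(M,\Z)\to H_{d+2}(P_dM,\Z)\big).
\end{equation}
If $M$ is simply connected, $K_d(M)$ is the group of spherical classes. In general it can be larger: for $M=S^1\times S^{d+1}$ it contains the fundamental class. We first show that for every smooth gapped family the class $[\omega^{(d+2)}/2\pi i]$ takes integer values on $K_d(M)$ (Theorem \ref{thm:quant}). Our main result is the converse (Theorem \ref{thm:real}): for $d\ge2$, every rational class that takes integer values on $K_d(M)$ is the class of a gapped family. The converse holds for compact $M$ under a finiteness assumption on $\pi_1,\dots,\pi_d$. The assumption is satisfied whenever $\pi_1$ is finite, and also by tori, compact Lie groups and products of spheres. Thus for simply connected $M$ and rational classes, Witten's condition is exactly the quantization law of gapped spin systems. For instance, the periods of 3d gapped families over $SU(3)$ are precisely the elements of $\frac12\Z$.

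The group $K_d(M)$ has a physical meaning. It is generated by maps $\Sigma\times S^d\to M$, with $\Sigma$ a closed surface, that are null-homotopic on $S^d$. Such a map is a two-parameter family of textures without skyrmion number. A texture of this kind is a local excitation whatever the topological order, so it has an ordinary Berry curvature. We prove Theorem \ref{thm:quant} by building these textures, truncating parallel transport to a half-space $d$ times. Textures classified by $\pi_k(M)$ with $k\le d$, on the other hand, can bind topological defects. In the proof of Theorem \ref{thm:real} we attach to them the fluxes of a finite higher gauge theory, and compute the higher Berry curvature of the resulting model exactly.

Several ingredients come from earlier work. Quantization over spheres was argued for short-range entangled systems in \cite{KapSpo}, and truncation to a half-space is the method of \cite{Kitaev,AKS}. The field-theoretic counterpart of Theorem \ref{thm:quant} is the obstruction of C\'ordova and Ohmori \cite{CO} to gapped phases with an anomaly. Trivializing a class by a finite extension and gauging the extension is the idea of \cite{WWW,Tachikawa,KOT}. Our Hamiltonians combine the constructions of \cite{DW} and \cite{CGLW}. The idea of computing the higher Berry curvature by giving each site its own parameter is due to Sommer, Vishwanath and Wen \cite{SVW}; we prove a formula of this kind for the class defined in \cite{KS}.

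We do not decide whether irrational periods can occur when Theorem \ref{thm:quant} allows them, nor whether the finiteness assumption can be dropped. We also do not determine which classes come from invertible families, and we do not treat equivariant classes.

\section{Framework}

We use the formalism of \cite{KS} with the grading of \cite{AKS}. Sections \ref{sec:chains} and \ref{sec:conf} recall what we need from these papers. Sign conventions for the descent equation affect the higher Berry class only by an overall sign, which is irrelevant for our theorems. The symbol $\pm$ always denotes a sign that depends only on degrees and on $d$.

\subsection{Chains and higher Berry classes}\label{sec:chains}

Each site of $\Z^d$ carries a copy of a fixed finite-dimensional Hilbert space. The algebra $\Aal$ consists of the observables that can be approximated on balls with an error superpolynomially small in the radius, and $\tr$ is the normalized trace. For $n\ge1$, an \textbf{$n$-chain} is a skew-symmetric collection $\sa_{v_1\dots v_n}$ of traceless skew-adjoint elements of $\Aal$, uniformly localized near each of their indices. The $n$-chains form a Fr\'echet space $C^{-n}$. The space $C^0=\Dal$ consists of the derivations $\sum_v[\sa_v,\cdot\,]$ with $\sa\in C^{-1}$. Using odd variables $\varepsilon_v$, we write
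\[
\sa=\frac1{n!}\sum \sa_{v_1\dots v_n}\varepsilon_{v_1}\cdots\varepsilon_{v_n},\qquad \partial=\sum_v\frac{\partial}{\partial\varepsilon_v}.
\]
The graded commutator $\{\cdot,\cdot\}$ and the total differential $\bd=\dd+\partial$, with the Koszul sign rule, make $\Omega^\bullet(M,C^\bullet)$ a dg-Lie algebra. Integrating a path in $\Dal$ gives a \textbf{locally generated automorphism} (LGA).

A derivation $\mathsf F$ \textbf{preserves} a state $\psi$ if $\psi\circ\mathsf F=0$, and an observable $B$ preserves $\psi$ if $\ad_B$ does. These elements form a dg-Lie subalgebra $C_\psi^\bullet$. A pure state $\psi$ is \textbf{gapped} if there are $\sH\in\Dal$ and $\Delta>0$ with
\begin{equation}\label{eq:gap}
-i\psi(A^*\sH(A))\ge\Delta\big(\psi(A^*A)-|\psi(A)|^2\big),\qquad A\in\Aal .
\end{equation}
A family of states over $M$ is \textbf{smooth} if all the functions $\psi(A)$ are smooth and $\dd\psi(A)=\psi(\sG(A))$ for some $\sG\in\Omega^1(M,\Dal)$. It is gapped if (\ref{eq:gap}) holds with $\sH$ depending smoothly on the parameter.

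By \cite{KS} (see \cite[Prop.~2.4]{AKS}), for every smooth gapped family there is a solution $\sg=\sum_{n\ge0}\sg^{(n)}$ of the descent equation
\begin{equation}\label{eq:MC}
\bd\sg+\tfrac12\{\sg,\sg\}=0,\qquad \sg^{(0)}=\sG,\qquad \sg^{(n)}\in\Omega^{n+1}(M,C_\psi^{-n})\quad(n\ge1).
\end{equation}
We call $x=(\psi,\sg)$ a \textbf{dressed family}. We write $f^{(n)}(x)=\psi(\sg^{(n)})$ for $n\ge1$, and $f(x)=\sum_{n\ge 1}f^{(n)}(x)$. These are chains whose entries are ordinary differential forms.

For $Y\subset\Z^d$, the map $\res_Y$ sets $\varepsilon_v=0$ for $v\notin Y$. The entry $([\partial,\res_Y]\sa)_{v_1\dots v_n}$ equals $-\sum_{v_0\notin Y}\sa_{v_0v_1\dots v_n}$ if $v_1,\dots,v_n\in Y$, and vanishes otherwise. Let $\HH_i=\{x_i\le0\}$. For a $(d-j+1)$-chain put
\begin{equation}
\langle\sa\rangle_j:=\sum_v\big([\partial,\res_{\HH_d}]\cdots[\partial,\res_{\HH_{j+1}}]\sa\big)_v .
\end{equation}
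For $j=0$ the sum always converges. The \textbf{higher Berry curvature} is $\omega^{(d+2)}=\langle f^{(d+1)}(x)\rangle_0$. It is closed, and its cohomology class depends only on $\psi$ \cite{KS}. Define a partition of $\Z^d$ by
\begin{equation}\label{eq:regions}
X_i=(\HH_1\cap\dots\cap\HH_i)\setminus\HH_{i+1}\quad(0\le i<d),\qquad X_d=\HH_1\cap\dots\cap\HH_d .
\end{equation}
Then $\pm\langle\sa\rangle_0$ is the coefficient of $\varepsilon_0\cdots\varepsilon_d$ after the substitution $\varepsilon_v=\varepsilon_i$ for $v\in X_i$.

\subsection{Confinement}\label{sec:conf}

A chain is \textbf{confined} on $Y\subset\Z^d$ if the norms of its entries decay superpolynomially in the distance from any index to $Y$. A derivation is confined on $Y$ if it is the boundary of such a 1-chain. For chain-valued forms we require this of all derivatives, locally uniformly in the parameter; this is called smooth confinement in \cite{AKS}. We use the following facts from \cite[Section 3 and Appendix B]{AKS}.
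\begin{enumerate}[i)]
\item The elements confined on $Y$ form an ideal, which is preserved by $\dd$, $\partial$, restrictions and smooth families of LGAs. The chain $\res_Y\sa$ is confined on $Y$, and $\sa-\res_Y\sa$ is confined on $Y^c$.
\item If $\alpha$ is obtained by integrating derivations confined on $Y$, then $\alpha^{-1}\dd\alpha$ and $\alpha(\sa)-\sa$ are confined on $Y$ for every $\sa$.
\item A derivation-valued form confined at the origin is $\ad_B$ for a smooth $\Aal$-valued form $B$.
\end{enumerate}
Let $L_j=\{x_1=\dots=x_j=0\}$. An element confined on each of $L_j$, $\HH_{j+1}$ and $\HH_{j+1}^c$ is confined on $L_{j+1}$. On chains confined on $L_j$, the sum $\langle\cdot\rangle_j$ converges absolutely and satisfies $\langle\partial\sa\rangle_j=0$.

We also need the following refinement of the acyclicity theorem of \cite{KS}. It is proved in Appendix \ref{app:hom}.

\begin{lemma}\label{lem:hom}
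Let $\phi$ be a smooth gapped family over a compact manifold $B$. The complex $(\Omega^k(B,C^\bullet_\phi),\partial)$ has a $C^\infty(B)$-linear contracting homotopy $h^\phi$ that preserves confinement on every region.
\end{lemma}

\subsection{Gauge transformations}

There are two ways to transform a dressed family $x=(\psi,\sg)$. A smooth family of LGAs $\alpha$ gives
\[
x^\alpha=\big(\psi\circ\alpha,\ \alpha^{-1}(\sg)+\alpha^{-1}\dd\alpha\big),\qquad f(x^\alpha)=f(x).
\]
An element $\lambda=\sum_{n\ge1}\lambda^{(n)}$ with $\lambda^{(n)}\in\Omega^n(M,C_\psi^{-n})$ gives
\[
e^\lambda x=\Big(\psi,\ \sg+\sum_{k\ge0}\frac{(-\ad_\lambda)^k}{(k+1)!}\big(\bd\lambda+\{\sg,\lambda\}\big)\Big).
\]
This is the usual gauge action on Maurer--Cartan elements, and the sum is finite because form degrees are bounded. Brackets of elements preserving $\psi$ have zero expectation, and $\psi(\dd\lambda+\{\sG,\lambda\})=\dd\psi(\lambda)$. Hence, with $\ell=\psi(\lambda)$,
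\begin{equation}\label{eq:fchange}
f^{(n)}(e^\lambda x)-f^{(n)}(x)=\dd\ell^{(n)}\pm\partial\ell^{(n+1)},\qquad n\ge1 .
\end{equation}
We say that two dressed families \textbf{agree away from} $Y$ if the difference of their elements $\sg$ is confined on $Y$.

\begin{lemma}\label{lem:gauge}
Let $x$ and $x_0$ be dressings of the same gapped family $\phi$ over a compact manifold, and suppose they agree away from $Y$. Then $x=e^\lambda x_0$ with $\lambda$ confined on $Y$. Moreover, $\lambda$ vanishes on every open set on which $x=x_0$.
\end{lemma}
\begin{proof}
Start with $\lambda=0$. Suppose $e^\lambda x_0$ and $x$ have the same components $\sg^{(k)}$ for $k<n$. The difference $\mathsf c$ of their $n$-th components preserves $\phi$ and is confined on $Y$. It is $\partial$-closed by (\ref{eq:MC}). Adding $\pm h^\phi\mathsf c$ to $\lambda^{(n+1)}$ removes this difference and does not change the lower components. The process stops after finitely many steps.
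\end{proof}

\section{Quantization for gapped families}

\begin{theorem}\label{thm:quant}
Let $\psi$ be a smooth gapped family of states on $\Z^d$, $d\ge1$, over a connected manifold $M$. Then $[\omega^{(d+2)}/2\pi i]$ takes integer values on $K_d(M)$. Equivalently, its image in $H^{d+2}(M,\R/\Z)$ is pulled back from $P_dM$.
\end{theorem}

The two formulations are equivalent because $\R/\Z$ is an injective abelian group. By Lemma \ref{lem:gen}, it is enough to consider the period over a map $\Sigma\times S^d\to M$ that is null-homotopic on $S^d$, where $\Sigma$ is a closed connected oriented surface. Fix $y_0\in\Sigma$, and put
\[
B_n=\Sigma\times[0,1]^n,\qquad B_n'=(\Sigma\times\partial[0,1]^n)\cup(\{y_0\}\times[0,1]^n).
\]
After a homotopy, our map is a smooth map $B_d\to M$ that coincides near $B_d'$ with a map factoring through $\Sigma$. Fix a dressing of $\psi$. Let $x_0=(\phi,\sg_0)$ be its pullback by the map $\Sigma\to M$. We regard $x_0$ as a dressed family over each $B_n$.

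\begin{definition}
A \textbf{defect of codimension} $j$ is a dressed family $x$ over $B_{d-j}$ such that $x=x_0$ near $B'_{d-j}$, the families $x$ and $x_0$ agree away from $L_j$, and $f(x)-f(x_0)$ is confined on $L_j$. Its \textbf{period} is
\[
N(x)=\int_{B_{d-j}}\big\langle f^{(d-j+1)}(x)-f^{(d-j+1)}(x_0)\big\rangle_j .
\]
\end{definition}

The pullback of the dressed family by $B_d\to M$ is a defect of codimension $0$. Its period is the number we want, since the Berry form of $x_0$ is pulled back from $\Sigma$ and so vanishes. Theorem \ref{thm:quant} thus follows from the next two lemmas.

\begin{lemma}
For every defect $x$ of codimension $j<d$ there is a defect $x'$ of codimension $j+1$ with $N(x')=\pm N(x)$.
\end{lemma}
\begin{proof}
Put $n=d-j$ and $\HH=\HH_{j+1}$. Let $s$ be the first coordinate on $[0,1]^n$, and let $\sG_s$ be the $s$-component of the connection of $x$. The connection of $x_0$ has no such component, so $\sG_s$ is confined on $L_j$. Define $\alpha$ by $\partial_s\alpha=\alpha\circ\sG_s$ and $\alpha|_{s=0}=1$. The state underlying $x$ is $\phi\circ\alpha$. Therefore $x^{\alpha^{-1}}$ is a dressing of $\phi$, and it agrees with $x_0$ away from $L_j$. By Lemma \ref{lem:gauge},
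\[
x=(e^\lambda x_0)^\alpha
\]
with $\lambda$ confined on $L_j$. We have $\alpha=1$ and $\lambda=0$ near $\{y_0\}\times[0,1]^n$ and near every face of $B_n$ other than $s=1$. Let $\ell=\phi(\lambda)$. By (\ref{eq:fchange}) and Stokes' theorem,
\begin{equation}\label{eq:stokes}
N(x)=\pm\int_{s=1}\langle\ell^{(n+1)}\rangle_j=\pm\int_{s=1}\big\langle[\partial,\res_\HH]\ell^{(n+1)}\big\rangle_{j+1}.
\end{equation}

We now truncate both transformations. Write $\sG_s=\partial h\sG_s$, where $h$ is the contracting homotopy of $C^\bullet$ recalled in Appendix \ref{app:hom}. Let $\hat\alpha$ be generated in the same way as $\alpha$ by $\hat\sG_s=\partial\res_\HH h\sG_s$, and put
\[
\hat x=(e^{\res_\HH\lambda}x_0)^{\hat\alpha}.
\]
Both $\res_\HH\lambda$ and $\hat\sG_s$ are confined on $L_j$ and on $\HH$. So $\hat x$ agrees with $x_0$ away from $L_j$, and also away from $\HH$.

Next, $\lambda-\res_\HH\lambda$ is confined on $\HH^c$. The automorphism $\hat\alpha\circ\alpha^{-1}$ is generated by $\alpha(\hat\sG_s-\sG_s)$, which is also confined on $\HH^c$. So $\hat x$ agrees with $x$ away from $\HH^c$. On the face $s=1$ we have $x=x_0$. Hence $x':=\hat x|_{s=1}$ agrees with $x_0$ away from $L_{j+1}$. It equals $x_0$ near $B'_{n-1}$.

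On the same face, (\ref{eq:fchange}) gives $\dd\ell^{(k)}\pm\partial\ell^{(k+1)}=0$ for $k\ge1$. Applying (\ref{eq:fchange}) to $\res_\HH\lambda$, we find
\[
f^{(k)}(x')-f^{(k)}(x_0)=\pm[\partial,\res_\HH]\ell^{(k+1)} .
\]
This is confined on $L_{j+1}$, so $x'$ is a defect. The case $k=n$ and (\ref{eq:stokes}) give $N(x')=\pm N(x)$.
\end{proof}

\begin{lemma}
The period of a defect of codimension $d$ lies in $2\pi i\Z$.
\end{lemma}
\begin{proof}
Such a defect $x$ is a family over $\Sigma$. Call its state $\chi$, and let $D_0=\dd+\sG_0$ be the covariant derivative of $x_0$. The connection of $x$ is $\sG_0+\ad_B$ for a traceless $B\in\Omega^1(\Sigma,\Aal)$, and $\chi=\phi$ at $y_0$.

Cover $\Sigma$ by discs $U_a$, and choose smooth families of paths from $y_0$ to the points of each $U_a$. Let $\tau$ and $\tau_0$ be the parallel transports of the two connections along these paths. Then $\tau\circ\tau_0^{-1}$ is generated by the inner derivations $\ad_{\tau_0(B)}$, and $\chi=\phi\circ\tau_0^{-1}\circ\tau$. Hence $\chi=\phi\circ\Ad_{V_a}$ on $U_a$ for a smooth family of unitaries $V_a\in\Aal$.

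The transform of $x$ by $\Ad_{V_a}^{-1}$ is a dressing of $\phi$ with connection $\sG_0+\ad_{k_a}$, where
\[
k_a=V_aD_0(V_a^{-1})+V_aBV_a^{-1}.
\]
By Lemma \ref{lem:gauge} it equals $e^\lambda x_0$ with $\lambda$ confined at the origin, and then $\sum_v\lambda^{(1)}_v=\pm(k_a-\tr k_a)$. The form $\tr k_a=\tr(V_a\,\dd V_a^{-1})$ is closed. So (\ref{eq:fchange}) gives
\[
\langle f^{(1)}(x)-f^{(1)}(x_0)\rangle_d=\pm\,\dd\phi(k_a)\quad\text{on }U_a .
\]
On an overlap, $\Ad_W$ fixes $\phi$ for $W=V_aV_b^{-1}$. As $\phi$ is pure, $W$ acts on its GNS vector by a phase $h_{ab}=\phi(W)$, and these phases form a cocycle. From $k_a=Wk_bW^{-1}+WD_0(W^{-1})$ we get $\phi(k_a)=\phi(k_b)+h_{ab}\,\dd h_{ab}^{-1}$. Thus the forms $\phi(k_a)$ define a connection on a line bundle over $\Sigma$, and $\pm N(x)$ is the integral of its curvature.
\end{proof}

\section{Realization of fractional classes}

A group $\pi$ is \textbf{good} in the sense of Serre \cite{Serre} if every class of positive degree in its cohomology with finite coefficients vanishes on some subgroup of finite index. Finite groups, finitely generated abelian groups and surface groups are good, and they are of type $FP_\infty$.

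\begin{theorem}\label{thm:real}
Let $d\ge2$, and let $M$ be a compact connected manifold. Suppose that $\pi_1(M)$ is good and of type $FP_\infty$, and that $\pi_k(M)$ is finitely generated for $2\le k\le d$. Let $[w]\in H^{d+2}(M,\Q)$ take integer values on $K_d(M)$. Then there is a smooth gapped family of translation-invariant states on $\Z^d$, parameterized by $M$, with $[\omega^{(d+2)}/2\pi i]=[w]$. Each of its states is the unique zero-energy state of a finite-range commuting projector Hamiltonian.
\end{theorem}

Together with Theorem \ref{thm:quant} this gives the following classification.

\begin{corollary}\label{cor:main}
For $d$ and $M$ as in Theorem \ref{thm:real}, a rational class equals $[\omega^{(d+2)}/2\pi i]$ for some smooth gapped family if and only if it takes integer values on $K_d(M)$. If $M$ is simply connected, the condition is that its periods over all maps $S^{d+2}\to M$ be integers. If $K_d(M)$ has finite index in $H_{d+2}(M,\Z)$, the same statement holds for all real classes.
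\end{corollary}

Here is the plan of the proof. In Section \ref{sec:tower} we choose finite gauge fields whose presence makes $w$ integral. In Section \ref{sec:ham} we build a Hamiltonian from them, with a separate parameter at each site. In Sections \ref{sec:transport} and \ref{sec:curv} we use these parameters to solve the descent equation explicitly.

\subsection{Gauge towers}\label{sec:tower}

Let $Y$ be a simplicial set, $\mathcal A$ a local system on $Y$ with finite abelian stalk $A$, and $\kappa\in Z^{k+1}(Y,\mathcal A)$ a normalized cocycle with $k\ge1$. Let $Y_\kappa$ be the simplicial set whose $n$-simplices are the pairs $(y,a)$ with $y:\Delta^n\to Y$ and $a\in C^k(\Delta^n,y^*\mathcal A)$ satisfying $\delta a=y^*\kappa$. The map $Y_\kappa\to Y$ is the usual fibration with fiber $K(A,k)$ on which $\kappa$ becomes exact. It is bijective on vertices. We call it a stage of degree $k$, and we call a finite composite of stages a \textbf{tower}.

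Choose a finite good cover $\{U_k\}$ of $M$. Choose smooth real functions $u_k$ with $\supp u_k\subset U_k$ and $\sum_ku_k^2=1$, and put $t_k=u_k^2$. Let $X\simeq M$ be the simplicial set of tuples $(k_0,\dots,k_n)$ with $U_{k_0}\cap\dots\cap U_{k_n}\ne\emptyset$. Represent $[w]$ by an alternating rational cocycle $w$ on $X$.

By our assumptions the group $H_{d+2}(P_dM,\Z)$ is finitely generated. Since $[w]$ is integral on $K_d(M)$, its reduction modulo $\Z$ is pulled back from a class in $H^{d+2}(P_dM,\frac1N\Z/\Z)$ for some $N$. By Lemma \ref{lem:kill}, this class vanishes on a tower whose stages have degree at most $d-1$. Pulling the tower back to $X$, we obtain a tower $p:E\to X$ and a cochain $\beta\in C^{d+1}(E,\Q)$ such that
\begin{equation}\label{eq:beta}
p^*w-\delta\beta\quad\text{is integer-valued.}
\end{equation}
The set $E_n$ of $n$-simplices of $E$ is finite for each $n$.

Let $I$ be a set of indices with $\bigcap_{k\in I}U_k\neq\emptyset$. Let $M_I\subset M$ be the complement of $\bigcup_{k\notin I}\supp u_k$. These open sets cover $M$, and we call them charts. Until further notice we fix $I$ and an element $*\in I$. A \textbf{field} on a simplicial set $L$ is a map $L\to E$ that sends all vertices to elements of $I$. These elements are the \textbf{labels} of the field. On simplices of $E$ with labels in $I$, define
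\[
c=p^*\eta-\beta,\qquad \eta(k_0,\dots,k_{d+1})=w(*,k_0,\dots,k_{d+1}).
\]
Since $\delta\eta=w$, the $(d+1)$-cochain $c$ is a cocycle modulo $\Z$ by (\ref{eq:beta}).

\begin{lemma}\label{lem:count}
Let $K\subset L$ be finite simplicial sets. Assume that either
\begin{enumerate}[a)]
\item $K\to L$ is a homotopy equivalence, or
\item $L$ is contractible and $H^j(L,K;A)=0$ for all abelian groups $A$ and $2\le j\le d$.
\end{enumerate}
Then every field on $K$ extends to $L$, with arbitrarily prescribed labels on the new vertices. The number of extensions depends only on the pair $(L,K)$. In case a) it depends only on the number of new nondegenerate simplices in each dimension.
\end{lemma}
\begin{proof}
Extend one stage at a time. At a stage of degree $k$ the obstruction lies in $H^{k+1}(L,K;\mathcal A)$, which vanishes because $2\le k+1\le d$. The extensions form a torsor over $Z^k(L,K;\mathcal A)$. In case b) the local system is trivial, so this group does not depend on earlier choices. In case a) the relative cochain complex is exact, so the order of this group is determined by the orders of the cochain groups.
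\end{proof}

\subsection{The Hamiltonian}\label{sec:ham}

Triangulate $\R^d$ by the simplices $(v,\,v+e_{\pi(1)},\,\dots,\,v+e_{\pi(1)}+\dots+e_{\pi(d)})$, where $v\in\Z^d$ and $\pi$ is a permutation. Order the vertices lexicographically. Let $o(\sigma)=\pm1$ be the orientation of a $d$-simplex $\sigma$. To each simplex of dimension $n$ attach the Hilbert space $\ell^2(E_n)$, located at its first vertex. A field on a subcomplex is then a basis configuration that is compatible with the face maps.

Give each site $v$ its own parameter $m_v\in M_I$, and write $u^v,t^v\in\R^I$ for the vectors $(u_k(m_v))$ and $(t_k(m_v))$. Identify labels with the basis vectors of $\R^I$, and extend $w$ and $\eta$ multilinearly. For labels $i=(i_v)$ and a finite subcomplex $\Lambda$, put
\begin{equation}\label{eq:S}
S_\Lambda(i)=\sum_{\sigma=(v_0<\dots<v_d)\subset\Lambda}o(\sigma)\sum_{j=0}^d(-1)^j\,\eta(t^{v_0},\dots,t^{v_j},i_{v_j},\dots,i_{v_d}).
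\end{equation}
This is the value of $\eta$ on the standard prism between $t$ and $i$.

For a finite set of sites $R$, let $\Lambda_R$ be the union of the cubes $v+[-1,1]^d$ with $v\in R$. A \textbf{blow-up} of $\Lambda=\Lambda_R$ replaces each $v\in R$ by consecutive copies $v^0<v^1<\cdots$. Its simplices are the sets of vertices that project onto simplices of $\Lambda$. Choosing one copy of each vertex gives a \textbf{sheet}, which is a copy of $\Lambda$ and a deformation retract of the blow-up.

Let $W$ be a field on a blow-up, and let $\Lambda',\Lambda''$ be two sheets with labels $i',i''$. Choose a $(d+1)$-chain $z$ whose boundary is the difference $[\Lambda'']-[\Lambda']$ of their fundamental chains, and define
\begin{equation}\label{eq:theta}
\theta(W;\Lambda'',\Lambda')=c(W_*z)-S_\Lambda(i'')+S_\Lambda(i')\ \in\R/\Z .
\end{equation}
The blow-up has no homology in degree $d+1$. So $\theta$ does not depend on $z$, and it is additive for three sheets. It also does not depend on $*$. Indeed, the terms containing $\eta$ add up to the value of $\eta$ on a cycle, and changing $*$ changes $\eta$ by a coboundary.

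Let $\Lambda[R]$ be the blow-up with two copies, and let $\Lambda^0,\Lambda^1$ be its sheets of lower and upper copies. Let $Z_R$ be the number of extensions of a field from either sheet to $\Lambda[R]$, with prescribed labels. Define an operator on $\Lambda_R$ by
\begin{equation}\label{eq:P}
\langle\Phi^1|P_R|\Phi^0\rangle=\frac1{Z_R}\prod_{v\in R}u^v_{i^0_v}u^v_{i^1_v}\ \sum_W e^{2\pi i\,\theta(W;\Lambda^1,\Lambda^0)} .
\end{equation}
The sum is over the fields $W$ on $\Lambda[R]$ that restrict to $\Phi^0$ and $\Phi^1$. In particular, $P_R$ annihilates configurations that are not fields on $\Lambda_R$, and it changes only simplices that meet $R$. We write $P_v=P_{\{v\}}$.

\begin{lemma}\label{lem:proj}
The $P_v$ are commuting orthogonal projections, and $P_R=\prod_{v\in R}P_v$.
\end{lemma}
\begin{proof}
Consider the blow-up $L$ with three copies. Let $K\subset L$ be the union of the two-copy blow-ups on the copies $(0,2)$ and $(1,2)$. The matrix element $\langle\Phi^1|P_R^*P_R|\Phi^0\rangle$ is a sum over fields on $K$, in which the labels on sheet $2$ have weight $\prod_v t^v_{i_v^2}$. The inclusion $K\subset L$ is a homotopy equivalence, so each field on $K$ has the same number $Z'$ of extensions to $L$. We may therefore sum over fields on $L$ and divide by $Z'$.

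By additivity of $\theta$, the phase of a term now depends only on the copies $(0,1)$. Counting extensions from $\Lambda^0$ to $L$ in two ways shows that a field on the copies $(0,1)$ has $Z_RZ'$ extensions to $L$ with given labels. The weights of these labels add up to $1$. Hence $P_R^*P_R=P_R$.

Now let $R$ and $R'$ be disjoint. Both $P_{R'}P_R$ and $P_{R\cup R'}$ annihilate configurations that are not fields on $\Lambda=\Lambda_{R\cup R'}$, because $P_R$ does not affect simplices outside $\Lambda_R$ or their faces. On fields, $P_{R'}P_R$ is a sum over fields on the subcomplex of $\Lambda[R\cup R']$ obtained by doubling first $R$ and then $R'$. This subcomplex is a deformation retract, so the same argument gives $P_{R'}P_R=P_{R\cup R'}$.
\end{proof}

Suppose now that $\Lambda$ is a box and $R$ is the set of its interior vertices, so that $\Lambda=\Lambda_R$. Let $\Gamma$ be the subcomplex of simplices that do not meet $R$. It is a deformation retract of the complement in $\Lambda$ of the box spanned by $R$, so $\Gamma\simeq S^{d-1}$. A \textbf{boundary condition} is a field $b$ on $\Gamma$ that extends to $\Lambda$.

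\begin{lemma}\label{lem:box}
We have $P_R=\sum_b|\Omega_b\rangle\langle\Omega_b|$, where the sum is over boundary conditions and
\begin{equation}\label{eq:Omega}
\Omega_b=C\sum_{\Phi|_\Gamma=b}\ \prod_{v\in R}u^v_{i_v}\ e^{2\pi i(\vartheta(\Phi)-S_\Lambda(i))}\,|\Phi\rangle
\end{equation}
is a unit vector. The constant $C$ and the phases $\vartheta(\Phi)$ do not depend on the parameters. In the probability distribution $|\Omega_b(\Phi)|^2$, the labels on $R$ are independent with laws $t^v$. Given the labels, the field on any box with all its vertices in $R$ is uniformly distributed.
\end{lemma}
\begin{proof}
The union $\Lambda^0\cup_\Gamma\Lambda^1$ is homotopy equivalent to $S^d$. By Lemma \ref{lem:count} b), the number of terms in (\ref{eq:P}) is the same positive number for all pairs $\Phi^0,\Phi^1$ that agree on $\Gamma$.

All these terms have the same phase. To see this, glue two of them along $\Lambda^0\cup\Lambda^1$. The result is a field on a simplicial set homotopy equivalent to $S^{d+1}$. It extends over the cone by Lemma \ref{lem:count} b), so $c$ takes an integer value on the fundamental cycle. Thus $\theta$ is a function $\theta(\Phi^1,\Phi^0)$ of the two fields.

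Any three fields that agree on $\Gamma$ extend over the blow-up with three copies, by the same lemma. Hence $\theta(\Phi^1,\Phi^0)=\theta(\Phi^1,\Phi_b)-\theta(\Phi^0,\Phi_b)$ for a fixed extension $\Phi_b$ of $b$. This gives (\ref{eq:Omega}), after dropping an overall phase. The vectors $\Omega_b$ are nonzero and mutually orthogonal, so they have norm one by Lemma \ref{lem:proj}.

The distribution $|\Omega_b|^2$ is obtained by putting $\Phi_b$ on $\Lambda^0$, choosing independent new labels, extending uniformly to $\Lambda[R]$ and restricting to $\Lambda^1$. For the last claim, apply Lemma \ref{lem:count} b) to the disjoint union of $\Lambda^0$ and the upper copy of the smaller box.
\end{proof}

The next statement is the local topological order condition of \cite{BHM}.

\begin{prop}\label{prop:state}
There is a unique state $\psi$ with $\psi(P_v)=1$ for all $v$. For every local $A$ and all large boxes, $P_RAP_R=\psi(A)P_R$. The state $\psi$ is pure, and it satisfies (\ref{eq:gap}) with $\Delta=1$ for $\sH=i\sum_v[1-P_v,\cdot\,]$.
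\end{prop}
\begin{proof}
Let $A$ act on simplices that meet the interior $R'$ of a box $\Lambda'$, and let $R$ contain all vertices of $\Lambda'$. Since $P_{R'}\Omega_b=\Omega_b$, we have
\begin{equation}\label{eq:decomp}
\Omega_b=\sum_eC_e\,|e\rangle\otimes\Omega'_{b(e)} .
\end{equation}
Here $e$ runs over configurations of the simplices that do not meet $R'$, and $\Omega'_{b(e)}$ is the interior part of the vector (\ref{eq:Omega}) for $\Lambda'$. So $\langle\Omega_b|A|\Omega_b\rangle$ is the average of $\langle\Omega'_{b'}|A|\Omega'_{b'}\rangle$ over the distribution of $b'=b(e)$. By Lemma \ref{lem:box}, this distribution depends neither on $b$ nor on $R$. Call the common value $\psi(A)$.

As $A$ does not change $b$, we get $P_RAP_R=\psi(A)P_R$. This proves existence and uniqueness, and uniqueness implies purity. Finally, for large $R$,
\[
-i\psi(A^*\sH(A))=\sum_{v\in R}\psi\big(A^*(1-P_v)A\big)\ge\psi\big(A^*(1-P_R)A\big)=\psi(A^*A)-|\psi(A)|^2 .
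\]
The inequality extends to $\Aal$ by continuity.
\end{proof}

The state $\psi$ does not depend on the chart. Indeed, $\theta$ does not depend on $*$, and labels of weight zero do not occur on $R$ in (\ref{eq:Omega}). So the charts $I$ and $I'$ both give the same state as the chart $I\cap I'$. Setting all $m_v$ equal, we obtain a family of translation-invariant states over $M$. Inequality (\ref{eq:gap}) is preserved by convex combinations of $\sH$, so a partition of unity gives a smooth Hamiltonian on all of $M$.

\subsection{Parallel transport}\label{sec:transport}

We keep the parameters $m_v$ independent, and write $\dd_v$ for the exterior derivative in $m_v$. Every local expression below depends on finitely many parameters and is needed only near the diagonal, where they are all equal.

Let $Q_v=P_{R'}$ for $R'=v+\{-1,0,1\}^d$, and put $G_v=[Q_v,\dd_vQ_v]$. This is a 1-form with values in traceless skew-adjoint observables near $v$. The vectors $\Omega'_{b'}$ for different $b'$ have disjoint supports, so
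\[
G_v\Omega'_{b'}=-(\dd_v-a_v)\Omega'_{b'},\qquad a_v=\langle\Omega'_{b'}|\dd_v\Omega'_{b'}\rangle .
\]
Every simplex containing $v$ has all its vertices in $R'$. Using Lemma \ref{lem:box} and $\sum_ku_k\,\dd u_k=0$, we find
\begin{equation}\label{eq:a}
a_v=-2\pi i\,\mathbb E\,[\dd_vS(i)] .
\end{equation}
The expectation is over independent labels with laws $t^{v'}$, so $a_v$ does not depend on $b'$. Comparing (\ref{eq:Omega}) for the two boxes shows that the coefficients $C_e$ in (\ref{eq:decomp}) do not depend on $m_v$. Therefore, for every large box,
\begin{equation}\label{eq:Kato}
G_v\Omega_b=-(\dd_v-a_v)\Omega_b,\qquad a_v=\langle\Omega_b|\dd_v\Omega_b\rangle .
\end{equation}
Since $a_v$ is imaginary, it follows that
\begin{equation}\label{eq:par}
\dd_v\psi(A)=\psi([G_v,A]),\qquad\psi(G_v)=0,\qquad \psi(\{G_{v'},G_v\})=-(\dd_{v'}a_v+\dd_va_{v'}).
\end{equation}
For the last identity, both sides equal $-\langle\dd_{v'}\Omega_b|\dd_v\Omega_b\rangle-\langle\dd_v\Omega_b|\dd_{v'}\Omega_b\rangle$, with the wedge product understood.

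Now patch the forms $G_v$ of the various charts with a partition of unity in $m_v$, and keep the name $G_v$. The first two identities in (\ref{eq:par}) still hold. Because $\psi$ is pure, they determine the action of $G_v$ on the GNS vector. So the third identity also still holds in each chart.

On the diagonal, $\sG=\sum_v\ad_{G_v}$ is a finite-range element of $\Omega^1(M,\Dal)$ with $\dd\psi(A)=\psi(\sG(A))$ for local $A$. This extends to $\Aal$ by continuity, and iterating it shows that each $\psi(A)$ is smooth. Thus $\psi$ is a smooth gapped family.

\subsection{The higher Berry curvature}\label{sec:curv}

For the regions (\ref{eq:regions}), put $\dd_{(i)}=\sum_{v\in X_i}\dd_v$. Let $a=\sum_va_v$. This is a formal sum, but only finitely many of its terms survive in the following formula.

\begin{prop}\label{prop:formula}
There is a solution of (\ref{eq:MC}) on $M$ for which, in every chart,
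\[
\omega^{(d+2)}=\pm\frac1{d+1}\,\dd_{(0)}\cdots\dd_{(d)}\,a\,\Big|_{\rm diagonal}.
\]
\end{prop}
\begin{proof}
Let $D_v=\dd_v+\ad_{G_v}$ and $D=\sum_vD_v$. Put
\[
F_{v'v}=\dd_{v'}G_v+\dd_vG_{v'}+\{G_{v'},G_v\},\qquad F_v=\sum_{v'}F_{v'v},
\]
so that $D_{v'}D_v+D_vD_{v'}=\ad_{F_{v'v}}$. We have $\dd_v\circ\psi=\psi\circ D_v$ on observable-valued forms. Hence $F_{v'v}$ preserves $\psi$, and each $D_v$ maps observables preserving $\psi$ to observables preserving $\psi$. Differentiating $\psi(G_v)=0$ and using (\ref{eq:par}) gives
\begin{equation}\label{eq:F}
\psi(F_{v'v})=-\psi(\{G_{v'},G_v\})=\dd_{v'}a_v+\dd_va_{v'} .
\end{equation}

Consider the even derivation $\iota=\sum_v\varepsilon_vD_v$. It satisfies $[\partial,\iota]=D$ and $[D,\iota]=-\ad_{\mathsf F}$, where $\mathsf F=\sum_v\varepsilon_vF_v$. Expanding in powers of $\varepsilon$, we get
\begin{equation}\label{eq:conj}
e^{-\iota}\,\partial\,e^{\iota}=\partial+D+\sum_{n\ge1}\ad_{\sg^{(n)}},\qquad \sg^{(n)}=\frac{(-1)^n}{(n+1)!}\,\iota^{n-1}\mathsf F .
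\end{equation}
Each $\sg^{(n)}$ is a translation-covariant chain of finite range. Its entries are traceless and skew-adjoint, and they preserve $\psi$. The left side of (\ref{eq:conj}) squares to zero, and a traceless observable is determined by its adjoint action. So the restriction of $\sG+\sum_{n\ge1}\sg^{(n)}$ to the diagonal solves (\ref{eq:MC}).

Take the expectation of $\sg^{(d+1)}$ and substitute $\varepsilon_v=\varepsilon_i$ for $v\in X_i$. Write $a_{(i)}=\sum_{v\in X_i}a_v$. By (\ref{eq:F}), the result is
\[
\pm\frac1{(d+2)!}\Big(\sum_i\varepsilon_i\dd_{(i)}\Big)^{d}\sum_i\varepsilon_i\big(\dd a_{(i)}+\dd_{(i)}a\big).
\]
The operators $\varepsilon_i\dd_{(i)}$ commute with each other, and $\dd_{(i)}^2=0$. So the $i$-th summand contributes $d!\prod_k(\varepsilon_k\dd_{(k)})(a_{(i)}+a)$. Summing over $i$ gives $d!\,(d+2)\prod_k(\varepsilon_k\dd_{(k)})\,a$, and dividing by $(d+2)!$ gives the claim.
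\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
It remains to evaluate this formula. Insert (\ref{eq:S}) into (\ref{eq:a}). The expectation replaces each $i_v$ by $t^v$. In the $j$-th term the vector $t^{v_j}$ then occurs twice, unless it was the one differentiated. As $w$ is alternating,
\[
a=-2\pi i\sum_\sigma o(\sigma)\sum_{j=0}^d(-1)^j\,w(*,t^{v_0},\dots,t^{v_{j-1}},\dd t^{v_j},t^{v_j},\dots,t^{v_d}).
\]
A simplex survives $\dd_{(0)}\cdots\dd_{(d)}$ only if it has a vertex in every region. There is exactly one such simplex, namely $(0,\,e_d,\,e_d+e_{d-1},\,\dots)$.

Apply $\dd_{v_0}\cdots\dd_{v_d}$ to its $j$-th term. Moving the original $\dd t^{v_j}$ from the end of the wedge product back to its place gives the sign $(-1)^{d-j+1}$. So on the diagonal the $d+1$ terms are equal, and Proposition \ref{prop:formula} gives
\[
\frac{\omega^{(d+2)}}{2\pi i}=\pm\sum_{k_0,\dots,k_{d+1}}w(*,k_0,\dots,k_{d+1})\,\dd t_{k_0}\wedge\dots\wedge\dd t_{k_{d+1}} .
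\]
Since $\delta w=0$ and $\sum_k\dd t_k=0$, the sum does not depend on $*\in I$. Averaging over $*$ with the weights $t_*$ turns it into the pullback of the Whitney form of $w$ from the nerve of the cover. This form represents $[w]$. If the universal sign is negative, apply the construction to $-w$.
\end{proof}

\textbf{Example:} Let $d=3$ and $M=SU(n)$ with $n\ge3$. Then $H_5(M,\Z)=\Z$, and the spherical classes have index $2$ \cite{Bott}. By Corollary \ref{cor:main}, the periods of $\omega^{(5)}/2\pi i$ over the generator, for all smooth gapped families, form exactly the set $\frac12\Z$. Here $P_3M=K(\Z,3)$, and the half-integer values are produced by a finite 2-form gauge field.

For $M=S^{d+2}$ and $M=S^1\times S^{d+1}$ with $d\ge2$, the periods form exactly $\Z$, whatever the topological order. By contrast, $K_d(M)=0$ for the torus $T^{d+2}$, for $S^a\times S^b$ with $a+b=d+2$ and $a,b\ge2$, and for $\mathbb{CP}^n$ with $2n=d+2\ge4$. Over each of these spaces every rational number is a period.

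\appendix

\section{Confined contracting homotopies}\label{app:hom}

\begin{proof}[Proof of Lemma \ref{lem:hom}]
We recall the ingredients of the acyclicity theorem of \cite{KS} and check that they preserve confinement. Transporting one Hamiltonian along $\sG$ over each set of a finite cover, and patching, we may assume that the gap $\Delta$ is uniform. Let $\tau_s$ be the dynamics generated by $\sH$. Choose a real Schwartz function $\varrho$ of integral $1$ whose Fourier transform is supported in $(-\Delta,\Delta)$. Put
\[
\mathscr J=\int\varrho(s)\,\tau_s\,ds,\qquad \mathscr I=\int\Big(\int_{-\infty}^s\varrho-1_{s>0}\Big)\tau_s\,ds .
\]
By the Lieb--Robinson estimates of \cite{KS}, these maps act on $\Omega^k(B,C^\bullet)$. They commute with $\partial$, and $\sa=\mathscr J\sa+\{\sH,\mathscr I\sa\}$. By the gap, $\mathscr J$ maps $C^\bullet$ into $C_\phi^\bullet$. The map $\mathscr I$ preserves $C^\bullet_\phi$.

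The contracting homotopy $h$ of $C^\bullet$ from \cite{KS} is
\[
(h\sa)_{v_0\dots v_n}=\sum_{Z}\sum_{k=0}^n(-1)^k\frac{1_Z(v_k)}{|Z|}\,\sa^Z_{v_0\dots\widehat{v_k}\dots v_n}.
\]
Here $Z$ runs over boxes and $A^Z$ is the corresponding term in the brick decomposition of $A$. Let $\mathsf h=\mathscr Jh\sH\in C^{-1}_\phi$, so that $\partial\mathsf h=\sH$. Then
\[
h^\phi\sa=\mathscr Jh\sa+\{\mathsf h,\mathscr I\sa\}
\]
maps $C_\phi^\bullet$ to itself and satisfies $\partial h^\phi+h^\phi\partial=1$.

The maps $\mathscr I$ and $\mathscr J$ increase the norm of each entry of a chain by at most a constant factor, so they preserve confinement of chains. They preserve confinement of derivations because they commute with $\partial$. The map $h$ takes confined derivations to confined 1-chains by \cite[Lemma B.4]{AKS}. For an entry $A$ of a chain, $\|A^Z\|$ is at most $4^d\|A\|$, and it also decays superpolynomially in the size of $Z$ and its distance from the indices. Taking the geometric mean of these bounds gives $\sum_Z\|A^Z\|\le C\|A\|^{1/2}$. So $h$ preserves confinement of chains too.

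Finally, all derivatives of the entries of a smooth chain-valued form are bounded, locally uniformly in the parameter and uniformly in the indices. By the Landau--Kolmogorov interpolation inequality, locally uniform superpolynomial decay of the entries then implies the same decay for their derivatives.
\end{proof}

\section{Postnikov sections}\label{app:top}

\begin{lemma}\label{lem:gen}
Let $M$ be connected and $d\ge1$. Every class in $K_d(M)$ is represented by a map $\Sigma\times S^d\to M$ that is null-homotopic on $S^d$, where $\Sigma$ is a closed connected oriented surface. If $M$ is simply connected, then $K_d(M)$ is the image of $\pi_{d+2}(M)$.
\end{lemma}
\begin{proof}
Let $F$ be the homotopy fiber of $q:M\to P=P_dM$. It is $d$-connected. By the Hurewicz theorem, $\pi_{d+1}(M)\cong H_{d+1}(F)$ and $\pi_{d+2}(M)\to H_{d+2}(F)$ is onto. In the Serre spectral sequence of $q$, the group $K_d(M)$ is the part of $H_{d+2}(M)$ of filtration at most $1$. Its graded pieces are quotients of $H_0(P,H_{d+2}F)$ and $H_1(P,H_{d+1}F)$. The second group vanishes if $M$ is simply connected, which proves the last claim.

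Let $\mathcal Z$ be the space of null-homotopic maps $S^d\to M$. Evaluation at the base point is a fibration $\mathcal Z\to M$ with connected fiber $\mathcal Z_0$. The space of null-homotopic based maps $S^d\to P$ is weakly contractible. So, up to homotopy, evaluation $\mathcal Z\times S^d\to M$ is a map from the fibration $\mathcal Z\times S^d\to M$ to the fibration $M\to P$, covering $q$.

On fibers, the cross product with $[S^d]$ followed by evaluation gives maps $H_i(\mathcal Z_0)\to H_{d+i}(F)$. They are bijective for $i=1$ and onto for $i=2$. Hence $H_1(M,H_1\mathcal Z_0)$ and $H_0(M,H_2\mathcal Z_0)$ map onto the two groups above. Classes in columns $0$ and $1$ support no differentials, so the image of $H_2(\mathcal Z)$ contains $K_d(M)$. Every class in $H_2(\mathcal Z)$ is represented by a closed connected oriented surface.
\end{proof}

For finite groups, the first step of the next proof is the extension argument of \cite{WWW,Tachikawa}.

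\begin{lemma}\label{lem:kill}
Let $Y$ be a connected space with $\pi_n(Y)=0$ for $n>k$. Suppose that $\pi_1(Y)$ is good and that the higher homotopy groups are finitely generated. Let $\mathcal A$ be a local system with finite stalk $A$, and let $u\in H^j(Y,\mathcal A)$ with $j\ge2$. Then $u$ vanishes on a tower over $Y$ whose stages have degree at most $\max(1,k-1)$.
\end{lemma}
\begin{proof}
The total space of such a tower again satisfies the hypotheses. For $\pi_1$, note that an extension of a good group by a finite abelian group splits over a subgroup of finite index. Goodness passes to subgroups of finite index by Shapiro's lemma, and it clearly passes to overgroups of finite index.

We use induction on $k$. Let $k=1$. The class $u$ vanishes on a subgroup of finite index, so it vanishes under the embedding of $\mathcal A$ into the finite coinduced module $\mathcal A'$. Thus $u$ is the image of a class in $H^{j-1}(Y,\mathcal A'/\mathcal A)$ under the connecting map. Repeating this, we express $u$ through a class of degree $2$ with finite coefficients. One stage of degree $1$ kills that class, and hence $u$.

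Let $k\ge2$ and $\Pi=\pi_k(Y)$, and consider the fibration $K(\Pi,k)\to Y\to P_{k-1}Y$. There is an $n\ge1$ such that the inclusion $n\Pi\subset\Pi$ induces zero on $H^q(K(\cdot,k),A)$ for $1\le q\le j$. To see this, first pass to a multiple of $\Pi$ that is free, say of rank $r$. The telescope of $K(\Z^r,k)$ under multiplication by all positive integers is $K(\Q^r,k)$, which has no reduced homology with finite coefficients. The homology groups of $K(\Z^r,k)$ with finite coefficients are finite, so one multiplication map kills them in degrees $1,\dots,j$. The claim follows by duality.

By induction, we may pass to a tower over $P_{k-1}Y$ on which the Postnikov invariant of $Y$ vanishes modulo $n$. The fundamental class of the fiber, reduced modulo $n$, then extends to a class of degree $k$ on the total space with coefficients in $\Pi/n\Pi$. Kill this class by a stage of degree $k-1$. The result fibers over a $(k-1)$-type with fiber $K(n\Pi,k)$. Its map to $Y$ is zero on the rows $1,\dots,j$ of the Serre spectral sequence with coefficients in $\mathcal A$. So it raises the filtration of $u$, unless that filtration is already $j$.

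After at most $j$ such steps, $u$ is pulled back from a $(k-1)$-type. There it can be killed by the induction hypothesis.
\end{proof}

\end{document}
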